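# Entanglement String and Gravity Back-reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the string spectrum of a holographic fermion coupled to a scalar condensate survives the gravitational back-reaction of the scalar. First, we prove an integral criterion on the Yukawa function $F$ that is necessary and sufficient for the probe-limit Green function to be exact at finite Newton constant $G_N$. The scalar potential is then unique. Second, for subcritical couplings, which include all polynomials, we prove that the spectrum is gapless or quadratic whatever the potential. The threshold is $F\sim\phi^{-1/2}e^{\phi}$, where $\phi=\sqrt{4\pi G_N}\,\Phi$. As a consistency check, we follow the tower of the original free scalar model and show that it turns from linear to quadratic at level $n\sim G_N^{-1/2}$.

## 1 Introduction

A strongly correlated system can have excitations with little resemblance to its constituents. The gravity dual gives access to them, since it reduces the fermion spectral function to a Dirac equation in one more dimension [1, 2]. Oh and Sin [3] found a striking example. For a fermion coupled to a dimension two condensate in $AdS_4$, they obtained an exact Green function whose poles lie on a linear Regge trajectory, and they named the excitation the *entanglement string*.

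Their scalar is a probe, and they left its back-reaction as an open problem. The problem matters because the scalar grows without bound in the interior, where the higher levels live. Subsequent analytic results on such towers [4] and on holographic mean field theory [5] are also in the probe limit. In ref. [5] the back-reaction is treated numerically.

Related questions arise in soft wall models. A quadratic fermion mass gives a linear tower in an AdS metric [6, 7], which in ref. [7] is a string frame metric supported by two scalars. In Einstein-dilaton gravity, asymptotically linear nucleon towers have been obtained by adding derivative couplings to the mass [8, 9]. A constant mass gives a gapless continuum, and a mass proportional to the superpotential can open a gap [10, 11]. These works examine chosen couplings in chosen backgrounds.

Here we ask which couplings admit the string at all, with the scalar potential left arbitrary. We find a necessary and sufficient condition for the Green function of ref. [3] to be exact with full back-reaction. We then show that below a sharp threshold not even an asymptotically linear tower is possible. The linear Yukawa coupling lies below the threshold. Finally, we show how much of the tower remains in that case.

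## 2 Fermion in back-reacted $AdS_4$ and string at the boundary

We set the AdS radius to one and write $\phi=\epsilon\Phi$ with $\epsilon=\sqrt{4\pi G_N}$, where $\Phi$ is canonically normalized. The action is

$$
S=\frac{1}{16\pi G_N}\int\!\sqrt{-g}\,\big(R-2(\partial\phi)^2-V(\phi)\big)+i\!\int\!\sqrt{-g}\,\bar\psi\big(\Gamma^M\mathcal D_M-F(\phi)\big)\psi+S_{bd}. \tag{2.1}
$$

The model of ref. [3] has $F=m+\Phi$ and $V=-6-4\phi^2$. We take $F(0)=m$ with $|m|<\frac12$, and work at zero temperature and chemical potential. The fermion is treated to linear order.

By a *background* we mean a solution

$$
ds^2=\frac{dz^2+ds^2_{\mathbb R^{1,2}}}{b(z)^2},\qquad \phi=\phi(z),\qquad 0<z<z_*\le\infty,
$$

with $b(0)=0$, $b'=1+O(z^\delta)$ and $\phi=O(z^\delta)$ for some $\delta>0$. Primes denote $z$ derivatives. The Einstein equations are

$$
b''=\phi'^2\,b,\qquad V=2b^2\phi'^2-6b'^2, \tag{2.2}
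$$

and they imply the scalar equation wherever $\phi'\ne0$.

After removing a factor $b^{3/2}$ from $\psi$, the Dirac equation at $\lambda^2=\omega^2-k^2$ becomes

$$
(\partial_z+W)u=\lambda v,\qquad(-\partial_z+W)v=\lambda u,\qquad W=\frac{F(\phi)}{b}. \tag{2.3}
$$

We write this as $D(u,v)=\lambda(u,v)$. If $D$ needs a boundary condition at $z_*$, any self-adjoint one is allowed.

For $\mathrm{Im}\,\lambda>0$, take the square integrable solution obeying that condition. Its source and response are $A=\lim_{z\to0}z^mu$ and $B=\lim_{z\to0}z^{-m}v$. The Green function in the standard quantization is encoded in $\mathcal G(\lambda)=B/A$. Its singularities form the spectrum of $D$ with the condition $A=0$.

In the probe limit $b=z$ and $\Phi=Mz^2$, so $W=m/z+Mz$. The result of ref. [3] is $G^R_{11}=(\omega-k)\,\mathcal G_M/\lambda$, with

$$
\mathcal G_M=\frac{\lambda\,\Gamma(\frac12-m)\,\Gamma\big(m+\frac12-\frac{\lambda^2}{4M}\big)}{2M^{\frac12-m}\,\Gamma(\frac12+m)\,\Gamma\big(1-\frac{\lambda^2}{4M}\big)},\qquad m_n^2=4M\big(n+m+\tfrac12\big). \tag{2.4}
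$$

### 2.1 Exact string with back-reaction

The following is proved in appendices A and B.

**Result 1.** *Let $F$ be smooth, with $F_\phi>0$, $F_\phi(0)=1/\epsilon$, and $F\to\infty$ as $\phi\to+\infty$. Let $M>0$. There exist a potential and a background with $\mathcal G=\mathcal G_M$ if and only if*

$$
\mathcal I[F]\equiv\int_0^\infty d\phi\;F_\phi\,\exp\Big(-\int_0^\phi\frac{F}{F_\phi}\,d\tilde\phi\Big)=\infty . \tag{2.5}
$$

*In that case the background is unique and has $z_*=\infty$. The potential is unique for $\phi\ge0$ and independent of $M$. Moreover,*

$$
V=-6-4\phi^2+O(\phi^3),\qquad \Phi=Mz^2+O(z^4). \tag{2.6}
$$

The condition $F_\phi(0)=1/\epsilon$ just sets the linear Yukawa coupling to one. Notice that eq. (2.6) is an output. The fermion Green function forces the scalar to have dimension two and no source. All masses and residues of the tower then keep their probe values at finite $G_N$.

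One model can be written in closed form. Put $f_c(\phi)={}_0F_1(;c;\phi^2/4)$ and take

$$
\Phi=Mz^2,\qquad b=z\,f_{5/4},\qquad V=8\phi^2f_{5/4}^2-6f_{1/4}^2,\qquad F=(m+\Phi)\,f_{5/4}. \tag{2.7}
$$

The power series give $b'=f_{1/4}$ and $b''=4\epsilon^2M^2z^2b$, so eq. (2.2) holds. Also $W=m/z+Mz$, so eq. (2.4) is exact for every $\epsilon$. As $\epsilon\to0$ at fixed $\Phi$, the model reduces to that of ref. [3]. This geometry is the four dimensional version of the known quadratic dilaton solution [12]. It has $V$ bounded above, as Gubser's criterion for the singularity requires [13].

### 2.2 Loss of the string for subcritical coupling

When eq. (2.5) fails, one might still hope for an approximately linear tower. To address this, define

$$
\bar F(x)=\max_{|\phi|\le x}|F(\phi)|,\qquad \mathcal K[F]=\int_0^\infty\bar F(x)^2e^{-2x}\,dx .
$$

The next result, proved in appendix C, needs no monotonicity of $F$ or $\phi$.

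**Result 2.** *Let $F$ be smooth with $\mathcal K[F]<\infty$. For every potential, every background and every $z_1\in(0,z_*)$,*

$$
\int_{z_1}^{z_*}W^2\,dz\le 4\,\mathcal K[F]\;\frac{e^{2|\phi|}}{b\,b'}\bigg|_{z_1}. \tag{2.8}
$$

*Consequently:*

*(a) If $z_*=\infty$, the spectrum is the whole real $\lambda$ axis. There is no gap and no isolated level.*

*(b) If $z_*<\infty$, the spectrum is discrete, and its positive levels are $\pi n/z_*+O(\ln n)$.*

Let us draw the consequences.

1. **Polynomial couplings give no infinite Regge tower at any $G_N>0$.** A discrete spectrum must have squared masses growing as $n^2$. A growing scalar increases the numerator of $W=F/b$, but its gradient energy increases the denominator faster.

2. **The threshold is sharp.** Let $F$ be as in Result 1, and suppose that at large $\phi$
$$F_\phi/F=\gamma+a/\phi+O(\phi^{-2}),\qquad |F(-\phi)|\le CF(\phi).$$
Then $F\sim\phi^ae^{\gamma\phi}$. Up to constants, the integrand of $\mathcal K$ behaves as $\phi^{2a}e^{2(\gamma-1)\phi}$. For $\gamma>0$, that of $\mathcal I$ behaves as $\phi^{a(1+\gamma^{-2})}e^{(\gamma-1/\gamma)\phi}$. The two results are therefore complementary in this class:

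   | Growth of $F$ | Spectrum |
   |---|---|
   | $\gamma>1$, or $\gamma=1$ and $a\ge-\frac12$ | eq. (2.4) is exact for a unique potential |
   | $\gamma<1$, or $\gamma=1$ and $a<-\frac12$ | gapless or quadratic for every potential |

   For example, $F=m+\sinh(\gamma\epsilon\Phi)/(\gamma\epsilon)$ with $\gamma>0$ admits the string exactly when $\gamma\ge1$. All these couplings have the same probe limit. The model (2.7) has $\gamma=1$ and $a=\frac14$.

3. **Additional matter does not help.** The proof of Result 2 uses only $b''\ge\phi'^2b$, which remains true when any matter obeying the null energy condition is added. That condition was used to constrain soft wall metrics in ref. [14].

4. **The threshold concerns the coupling alone.** The growth rate $e^\phi$ is familiar as the confinement threshold of the superpotential [15]. Here it constrains an independent function, with no assumption on $V$.

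## 3 Crossover of the tower for the free scalar

The probe calculation should remain useful when $G_N$ is small. As a consistency check, we return to $F=m+\Phi$ and $V=-6-4\phi^2$, and take the source-free solution with condensate $M>0$.

By scaling, $\phi$ and $\hat b=\sqrt{\epsilon M}\,b$ are parameter-free functions of $x=\sqrt{\epsilon M}\,z$. With $\chi=\phi/\hat b$,

$$
W=\sqrt{M/\epsilon}\,\big(\chi(x)+\epsilon m/\hat b(x)\big). \tag{3.1}
$$

The following is proved in appendix D.

**Result 3.** *For any boundary condition at $z_*$:*

*(a) The geometry ends at $z_*=x_*/\sqrt{\epsilon M}$, where $x_*$ is a finite pure number. The spectrum is discrete, with squared masses asymptotic to $\pi^2\epsilon Mn^2/x_*^2$.*

*(b) There are constants $c,C>0$, depending only on $m$, with the following property. Whenever $\epsilon(n+1)\le c$, there is a level $\tilde m_n$ such that*

$$
\Big|\frac{\tilde m_n}{m_n}-1\Big|\le C\big[\,|m|\,\epsilon^2(n+1)+\epsilon^4(n+1)^4\,\big]. \tag{3.2}
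$$

*(c) Let $N(\lambda)$ count the levels in $(0,\lambda]$. For each $E>0$,*

$$
\lim_{\epsilon\to0}\epsilon\,N\big(E\sqrt{M/\epsilon}\,\big)=\frac1\pi\int_0^{x_*}\!\sqrt{\big(E^2-\chi^2\big)_+}\;dx . \tag{3.3}
$$

*The right side is $E^2/4+O(E^{5/2})$ for small $E$ and $x_*E/\pi+O(1/E)$ for large $E$.*

Small $E$ gives the string law $N\simeq\lambda^2/4M$, and large $E$ gives the box law $N\simeq z_*\lambda/\pi$. The original model therefore contains of order $1/\epsilon\sim G_N^{-1/2}$ string levels. The limits $G_N\to0$ and $n\to\infty$ do not commute.

## 4 Summary and Discussion

We have included the gravitational back-reaction in the entanglement string model. First, the probe Green function is exact for some potential precisely when $\mathcal I[F]$ diverges, and that potential is unique. Secondly, a finite $\mathcal K[F]$ leaves only a gapless or a quadratic spectrum. Thirdly, the original model interpolates between the string and the box according to eq. (3.3).

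The condensate $M$ remains an integration constant, because a source-free solution can be rescaled. Fixing it requires a further scale. We have not treated finite temperature or density, so the Mott transition discussed in ref. [3] is outside our results.

The statements are made within classical two-derivative gravity. Higher derivative terms near the singular interior can change the highest levels. Outside the regular class of section 2.2, a coupling may have $\mathcal I<\infty$ and $\mathcal K=\infty$. For such a coupling we exclude eq. (2.4), but not an asymptotically linear tower.

## A The Green function determines the effective mass

For $W=m/z+Mz$, the decaying solution of eq. (2.3) has

$$
v=z^me^{-Mz^2/2}\,U\Big(m+\tfrac12-\tfrac{\lambda^2}{4M},\;m+\tfrac12,\;Mz^2\Big),
$$

where $U$ is Tricomi's function. Its expansion at $z=0$ gives eq. (2.4), as in ref. [3]. We need the converse.

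In any background, $W-m/z$ is integrable at $0$. Define $\Omega>0$ by $\Omega'=W\Omega$ and $\Omega/z^m\to1$. For $Y=(\Omega u,\,v/\Omega)^T$, eq. (2.3) is the canonical system

$$
\begin{pmatrix}0&-1\\1&0\end{pmatrix}Y'=\lambda\,\mathsf H\,Y,\qquad \mathsf H=\mathrm{diag}(\Omega^{-2},\Omega^{2}). \tag{A.1}
$$

Since $|m|<\frac12$, $\mathsf H$ is integrable at $0$. The function $\mathcal G=Y_2(0)/Y_1(0)$ is the Weyl function of this system.

We use de Branges' uniqueness theorem [16]. Let $\mathsf H\ge0$ be real, with positive trace that is integrable at the left end and not at the right end. Then the Weyl function determines $\mathsf H\,dz$ up to a change of the independent variable. If the trace is integrable at $z_*$, a boundary condition is needed there. It is represented by appending a half line on which $\mathsf H$ is constant and of rank one.

Suppose $\mathcal G=\mathcal G_M$. The probe Hamiltonian is nowhere of rank one, so no half line is appended. Both systems have $\det\mathsf H=1$, and $\sqrt{\det\mathsf H}\,dz$ is invariant, so the change of variable is the identity. Hence

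$$
\mathcal G=\mathcal G_M\quad\Longleftrightarrow\quad z_*=\infty\ \text{ and }\ W=m/z+Mz. \tag{A.2}
$$

## B The exact background

Throughout this appendix $W=m/z+Mz$. Put $y=bW$ and $P=F^{-1}$. By eq. (A.2), we must have $\phi=P(y)$ and

$$
b''=b\,P_y(y)^2\,y'^2 \tag{B.1}
$$

on the whole half line. Conversely, a global solution with $\phi'>0$ defines $V$ through eq. (2.2) and gives the required background.

**Local solution.** Set $\beta=b/z$, $\eta=z\beta'$ and $t=Mz^2$. Then

$$
y=\beta(m+t),\qquad zy'=2t\beta+\eta(t+m),
$$

and eq. (B.1) becomes an autonomous system in $\ln z$:

$$
z\beta'=\eta,\qquad z\eta'=-\eta+\beta P_y^2\,\big[2t\beta+\eta(t+m)\big]^2,\qquad zt'=2t .
$$

The boundary conditions say that the orbit tends exponentially to $(\beta,\eta,t)=(1,0,0)$ as $\ln z\to-\infty$. The linearization there has eigenvalues $0,-1,2$, and the last eigenvector is along $t$.

By the strong unstable manifold theorem [17], such orbits form a unique smooth curve tangent to the $t$ axis. So the solution is unique, and $\beta$, $\eta$ and $\phi$ are smooth functions of $t$ that do not depend on $M$. Expanding gives

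$$
\phi=\epsilon t+O(t^2),\qquad b\phi'=2\epsilon t+O(t^2),\qquad b'=1+\epsilon^2t^2+O(t^3).
$$

This yields eq. (2.6). Let $(0,z_*)$ now be the maximal interval of this solution. Convexity of $b$ gives $b'\ge1$, $\beta\ge1$ and $\eta\ge0$.

**The scalar is increasing.** We have

$$
y''=Wb''+\Sigma,\qquad \Sigma=2W'b'+W''b=\frac{2t\beta+2\eta(t-m)}{z^2}. \tag{B.2}
$$

For $m\ge0$, the expression for $zy'$ is positive. For $m<0$, $y'$ is positive initially. At a first zero of $y'$ we would have $b''=0$, and so $y''=\Sigma>0$, which is impossible. Thus $y'>0$, $\phi'>0$ and $y\ge m$.

**The scalar diverges at $z_*$.** If $z_*=\infty$, this follows from $y\ge m+t$ at large $t$.

Let $z_*<\infty$. If $b$ were bounded, $y$ and $P_y$ would be bounded, and eq. (B.1) would give $(\ln b')'\le Cb'$ near $z_*$. Then $b'$ would be bounded and the solution would continue. So $b\to\infty$.

It remains to show that $W(z_*)>0$. The case $W(z_*)<0$ contradicts $y\ge m$. If $W(z_*)=0$, then $m\le y<0$, so $\phi$ and $P_y$ are bounded. Near $z_*$,

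$$
0<y'\le bW'=yW'/W\le C/(z_*-z).
$$

It follows that $\int^{z_*}(z_*-z)\phi'^2dz\le C\int^{z_*}\phi'dz<\infty$. Integrating $b''=\phi'^2b$ twice from some $z_1>0$ gives

$$
b(z)\le C+\int_{z_1}^z(z_*-s)\,\phi'(s)^2\,b(s)\,ds .
$$

Gronwall's inequality then bounds $b$, a contradiction. Hence $W(z_*)>0$, and both $y$ and $\phi$ diverge.

**The criterion.** Let $\Theta=\int_0^\phi(F/F_\phi)\,d\tilde\phi$ and $J=y'e^{-\Theta}>0$. Since $\phi$ increases from $0$ to $\infty$,

$$
\mathcal I[F]=\int_0^{z_*}J\,dz .
$$

Now $y'\Theta'=y\phi'^2=Wb''$. The term containing $b''$ therefore cancels in $J'$, and eq. (B.2) gives

$$
\frac{zJ'}{J}=\frac{z\Sigma}{y'}=\frac{2t\beta+2\eta(t-m)}{2t\beta+\eta(t+m)} . \tag{B.3}
$$

For $t+m>0$, the right side is a weighted mean of $1$ and $2(t-m)/(t+m)$.

If $z_*<\infty$, then $t+m>0$ at $z_*$. So $J'/J$ is bounded near $z_*$, and $\mathcal I<\infty$. If $z_*=\infty$, then $J$ increases for $t>|m|$, and $\mathcal I=\infty$.

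The solution is thus global exactly when eq. (2.5) holds. It then covers all $\phi>0$ and fixes $V$ there. This proves Result 1.

## C The spectrum for subcritical coupling

**The integral bound.** For $z\ge z_1$ define

$$
\ell=|\phi(z_1)|+\int_{z_1}^z|\phi'|\,ds,\qquad h=b'/b>0,\qquad \rho=\ln(bb')-2\ell .
$$

Then $|\phi|\le\ell$. From $b''\ge\phi'^2b$,

$$
\rho'=h+\frac{b''}{b'}-2\ell'\ \ge\ \frac{(h-\ell')^2}{h}\ \ge0,\qquad h\le\rho'+2\ell'. \tag{C.1}
$$

Put $q(x)=\bar F(x)^2e^{-2x}$. Since $\bar F$ is nondecreasing, $\mathcal K\ge\int_x^\infty q\ge q(x)/2$. Also

$$
W^2\le\frac{q(\ell)\,e^{2\ell}}{b^2}=q(\ell)\,e^{-\rho}h\le q(\ell)\,e^{-\rho}(\rho'+2\ell').
$$

The first term integrates to at most $2\mathcal Ke^{-\rho(z_1)}$ because $q\le2\mathcal K$. The second has the same bound because $\rho\ge\rho(z_1)$. This is eq. (2.8).

**Infinite depth.** Take a smooth function $\zeta$ of unit $L^2$ norm supported in $(1,2)$. For any real $\lambda$, set

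$$
\Psi_L=L^{-1/2}\zeta(z/L)\,(\sin\lambda z,\ \cos\lambda z).
$$

Then $\|\Psi_L\|=1$, and for $L>z_1$,

$$
\|(D-\lambda)\Psi_L\|\le C L^{-1}+CL^{-1/2}\|W\|_{L^2(z_1,\infty)}\to0 .
$$

Every real $\lambda$ is therefore in the spectrum.

**Finite depth.** By eq. (2.8), $W$ is integrable at $z_*$, so this endpoint is regular. For the solution with $A=0$, define the Prüfer angle by $\tan\vartheta=u/v$ and $\vartheta(0)=0$. It obeys

$$
\vartheta'=\lambda-W\sin2\vartheta . \tag{C.2}
$$

The value $\vartheta(z_*)$ increases with $\lambda$ and vanishes at $\lambda=0$. Levels occur when it equals a fixed angle modulo $\pi$. Thus the number of levels in $(0,\lambda]$ is $\vartheta(z_*)/\pi+O(1)$.

To control the region near $z=0$, consider the angle of the pair $(\lambda^{2m}\Omega u,\ v/\Omega)$. It stays in the same quadrant as $\vartheta$. By eq. (A.1), it turns at a rate at most

$$
\lambda^{1+2m}\Omega^2+\lambda^{1-2m}\Omega^{-2}.
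$$

Since $\Omega\sim z^m$ and $|m|<\frac12$, the integral of this rate over $(0,1/\lambda)$ stays bounded as $\lambda\to\infty$. Hence $\vartheta(1/\lambda)=O(1)$.

Finally, $\int_{1/\lambda}^{z_*}|W|\,dz=O(\ln\lambda)$. So $\vartheta(z_*)=\lambda z_*+O(\ln\lambda)$, which completes Result 2.

## D The free scalar

**Geometry.** Put $\Pi=b\phi'$ and $H=b'$, and let a dot denote $d/d\ln b$. The field equations are

$$
\dot\phi=X\equiv\frac\Pi H,\qquad \dot\Pi=3\Pi-\frac{2\phi}{H},\qquad H^2=1+\frac{\Pi^2+2\phi^2}{3},\qquad \dot H=X^2H .
$$

The right sides for $(\phi,\Pi)$ grow at most linearly, so solutions exist for all $\ln b$. The linearization at the origin has eigenvalues $1$ and $2$. The source-free solution is the strong unstable orbit belonging to the eigenvalue $2$.

The system is odd, so on this orbit $r=\Pi/\phi$ is an even function of $\phi$. It obeys

$$
\dot r=3r-\frac{2+r^2}{H},
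$$

which gives $r=2+\frac65\phi^2+O(\phi^4)$. Integrating,

$$
\hat b=x+\tfrac15x^5+O(x^9),\qquad \phi=x^2+\tfrac15x^6+O(x^{10}),\qquad \chi=x+O(x^9). \tag{D.1}
$$

Initially $r>2$, and at $r=2$ we would have $\dot r=6-6/H>0$. So $r>2$ throughout. It follows that $\dot\Pi\ge2\Pi$, and $\Pi\to\infty$. Then

$$
X^2\ge\frac{\Pi^2}{1+\Pi^2/2}\to2,
$$

so $\phi\to\infty$. Since $X<\sqrt3$, we also have $\dot r\ge r(2-\sqrt3/\phi)$. Hence $r\to\infty$ and $X^2\to3$.

Eventually, therefore, $H\ge c\,\hat b^{5/2}$. So $x_*=\int_0^\infty d\hat b/H$ is finite, with $x_*-x\le C\hat b^{-3/2}$. Result 2(b) now gives part (a).

We also have $1\le\phi\le\sqrt3\ln\hat b+C$ near $x_*$. Thus $\chi$ is positive on $(0,x_*)$, tends to zero at $x_*$, and satisfies

$$
\chi\ge c\,(x_*-x)^{2/3}\quad\text{near }x_*. \tag{D.2}
$$

**Individual levels.** Put $\nu=n+1$. The normalized probe eigenfunction $\Psi_n=(u_n,v_n)$ has

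$$
u_n\propto z^{m+1}e^{-t/2}L_n^{(m+1/2)}(t),\qquad v_n\propto z^{m}e^{-t/2}L_n^{(m-1/2)}(t),\qquad t=Mz^2 .
$$

The three-term recurrence for Laguerre polynomials gives $\langle t^j\rangle\le C_j\nu^j$. Equivalently, $\|x^j\Psi_n\|\le C_j(\epsilon\nu)^{j/2}$.

Choose a smooth cutoff $\theta(x)$ equal to $1$ for $x\le x_*/4$ and to $0$ for $x\ge x_*/2$. Then $\theta\Psi_n$ is in the domain of $D$ for every boundary condition at $z_*$. Its norm is at least $\frac12$ when $\epsilon\nu\le c$.

By eqs. (3.1) and (D.1), for $x\le x_*/2$ and $\epsilon\le1$,

$$
\Big|W-\frac mz-Mz\Big|+|\partial_z\theta|\le C\sqrt{M/\epsilon}\,\big(x^9+\epsilon|m|x^3\big).
$$

Therefore

$$
\|(D-m_n)\theta\Psi_n\|\le C\sqrt{M\nu}\,\big(\epsilon^4\nu^4+|m|\epsilon^2\nu\big).
$$

A self-adjoint operator has a point of its spectrum within $\|(D-m_n)\Psi\|/\|\Psi\|$ of $m_n$, for any nonzero $\Psi$ in its domain. Since $m_n\ge c\sqrt{M\nu}$, part (b) follows.

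**Level counting.** At $\lambda=E\sqrt{M/\epsilon}$, eq. (C.2) reads

$$
\epsilon\,\frac{d\vartheta}{dx}=E-\big(\chi+\epsilon m/\hat b\big)\sin2\vartheta .
$$

The boundary estimate of appendix C gives $\vartheta=O(1)$ at $x=\epsilon/E$. It is uniform in $\epsilon$, because $\int_0^{1/\lambda}|W-m/z|\,dz=O(\epsilon)$.

Fix a small $\delta>0$ with $\delta<E$. Since $\hat b\ge x$, the interval $\epsilon/E<x<\delta$ changes $\epsilon\vartheta$ by $O(\delta)+O(\epsilon\ln\epsilon)$.

Divide $[\delta,x_*]$ into finitely many intervals, independent of $\epsilon$, such that on the $j$-th one $\chi+\epsilon m/\hat b$ is within $\delta$ of a constant $\chi_j\ge0$ for all small $\epsilon$. There, $\vartheta$ is bounded above and below by solutions of

$$
\epsilon\,\frac{d\vartheta}{dx}=E\pm\delta-\chi_j\sin2\vartheta .
$$

Such a solution is trapped between fixed points if $E\pm\delta\le\chi_j$. Otherwise it advances by $\pi$ over each length $\epsilon\pi/\sqrt{(E\pm\delta)^2-\chi_j^2}$. In either case, its advance over a length $\Delta x$ is

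$$
\frac{\Delta x}{\epsilon}\sqrt{\big((E\pm\delta)^2-\chi_j^2\big)_+}+O(1).
$$

Summing over the intervals, and letting $\epsilon\to0$ and then $\delta\to0$, proves eq. (3.3).

For small $E$, the integrand is supported near the two ends. By eq. (D.1), the end $x=0$ contributes $E^2/4+O(E^{10})$. By eq. (D.2), the other end has width $O(E^{3/2})$ and contributes $O(E^{5/2})$. The large $E$ form follows because $\chi$ is bounded. This completes Result 3.
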